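\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Ping-pong and Stallings graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\phi{\varphi}
\newcommand{\FN}{F_N}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of a theorem of Kapovich and Lustig: if two hyperbolic iwips generate a subgroup of $\Out(\FN)$ that is not virtually cyclic, then their high powers freely generate a group whose nontrivial elements are all hyperbolic iwips. The idea is that a large Stallings graph of bounded rank is stretched whenever the word on its longest arc is stretched enough. Freeness, hyperbolicity and the iwip property then follow together from one maximum principle.
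\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E05, 20E36}

\maketitle

\tableofcontents

\section{Introduction}

A mapping class of a closed hyperbolic surface is pseudo-Anosov exactly when it has no periodic essential simple closed curve. For an element of $\Out(\FN)$ there are two natural kinds of periodic object to forbid. If no nontrivial conjugacy class of elements is periodic, the outer automorphism is called \emph{atoroidal}, or \emph{hyperbolic}. If no conjugacy class of nontrivial proper free factors is periodic, it is called an \emph{iwip} (irreducible with irreducible powers). Kapovich and Lustig \cite{KL} showed that the two properties together are inherited by products of high powers of independent elements. This paper gives a simpler proof of their theorem (cf.\ Theorem~\ref{thm:main} below).

\begin{thm}\label{thm:A}
Suppose that $N\ge 3$, that $\phi,\psi\in\Out(\FN)$ are hyperbolic iwips, and that $\langle\phi,\psi\rangle$ is not virtually cyclic. Then for all sufficiently large $m$ and $n$ the group $\langle\phi^m,\psi^n\rangle$ is free of rank two, and each of its nontrivial elements is a hyperbolic iwip.
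\end{thm}

We treat any finite number of generators, since this costs nothing. We also recover the following consequence from \cite{KL} (cf.\ Corollary~\ref{cor:sgp} below).

\begin{cor}
A subgroup of $\Out(\FN)$ containing a hyperbolic iwip is either virtually cyclic or has a free subgroup of rank two whose nontrivial elements are hyperbolic iwips.
\end{cor}

Freeness and hyperbolicity in Theorem~\ref{thm:A} go back to Bestvina, Feighn and Handel \cite{BFH}. The harder part has been to exclude periodic free factors. The proof in \cite{KL} uses North--South dynamics both on compactified Outer space and on projectivized currents, the intersection form between trees and currents, a description of its zeros, and invariant trees built from relative train tracks. Other approaches come from a hyperbolic complex of Bestvina and Feighn \cite{BF10} and from Hamenst\"adt's lines of minima \cite{Ha}. Ghosh \cite{Gh} proved a more general theorem by combining the weak attraction theory of Handel and Mosher with an argument on Stallings graphs. As he points out, Theorem~\ref{thm:A} can also be obtained by ping-pong in the free factor and co-surface graphs. That deduction is brief, but it rests on the hyperbolicity of these graphs and on the determination of their loxodromic elements \cite{BF14,Ma,DT}.

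None of these tools is used here. We quote only bounded cancellation and standard facts about a \emph{single} automorphism: the equivalence of the usual definitions of hyperbolicity, and the basic properties of train tracks and of the stable lamination of an iwip. They are stated in Section~\ref{sec:background}. One of them is the theorem of \cite{BFH} that the stable lamination has a virtually cyclic stabilizer. Like its counterpart for trees in \cite{KL}, it serves in the proof only to translate the hypothesis on $\langle\phi,\psi\rangle$.

\smallskip

The proof has three steps. In Section~\ref{sec:words} we show that every cyclic word is greatly stretched by at least three of $\phi^{\pm p},\psi^{\pm p}$, for a suitable $p$. Otherwise the word could be cut into long leaf segments of two different laminations. In Section~\ref{sec:volume} we deduce a similar statement for the \emph{volume} of a cyclic subgroup or proper free factor, which is the number of edges of its Stallings graph. This graph consists of fewer than $3N$ arcs. If the graph is large, we apply the first step to the word on its longest arc. There are only finitely many small graphs, and none of them is periodic under $\phi$ or $\psi$. In Section~\ref{sec:main} we observe that a periodic orbit would lead to a local maximum of the volume, where two of the four generators fail to stretch.

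\smallskip

Several ideas are borrowed. The ``3 out of 4'' property was introduced for surfaces by Mosher \cite{Mo}, and for words in a free group it is proved in \cite{BFH} and in \cite{KL}. We reprove it by a counting argument. The link between contraction under an iwip and the stable lamination of its inverse is also familiar, see \cite{BFH,KL14}. Ping-pong on cyclic subgroups and free factors, measured by a volume, was used for Dehn twists by Clay and Pettet \cite{CP}, following Hamidi-Tehrani \cite{HT}. The longest arc of a Stallings graph is used to bound the volume of periodic free factors by Clay, Mangahas and Pettet \cite{CMP}. The main contribution of this paper is the observation that the ``3 out of 4'' property passes from words to free factors by bounded cancellation, so that the iwip conclusion needs no dynamics of its own.

\section{Automorphisms, laminations and Stallings graphs}\label{sec:background}

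Fix $N\ge3$ and a basis $X$ of $\FN$. Let $T$ be the Cayley tree, with vertex set $\FN$, and let $R=\FN\backslash T$ be the rose. We write $|w|$ for the reduced length and $\|w\|$ for the cyclically reduced length of $w\in\FN$. A nontrivial conjugacy class is identified with its \emph{cyclic word}, a cyclically reduced representative written on a circle. When an outer automorphism is applied to an element or a subgroup, the result is understood up to conjugacy.

\subsection{Hyperbolic iwips}

An element $\theta\in\Out(\FN)$ is \emph{hyperbolic} if there are a representative $\Theta\in\Aut(\FN)$, an integer $t\ge1$ and a number $\lambda>1$ such that
\begin{equation}\label{eq:hyp}
\lambda|w|\le\max\{|\Theta^t(w)|,|\Theta^{-t}(w)|\}\qquad\text{for all }w\in\FN.
\end{equation}
This is equivalent to being atoroidal, and to having a word-hyperbolic mapping torus \cite{BF92,Br}. As in \cite{KL}, we use ``hyperbolic'' and ``atoroidal'' interchangeably.

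\begin{defn}
Let $\cA$ be the set of conjugacy classes of nontrivial subgroups of $\FN$ that are cyclic or are proper free factors.
\end{defn}

The group $\Out(\FN)$ acts on $\cA$. If $\alpha$ fixes the conjugacy class of $\langle w\rangle$, then $\alpha^2$ fixes that of $w$. Hence \emph{an outer automorphism is a hyperbolic iwip if and only if it has no periodic point in $\cA$.}

\subsection{Bounded cancellation}

The following form of Cooper's lemma expresses the stability of quasi-geodesics in a tree.

\begin{lem}[\cite{Co}]\label{lem:bcc}
Let $h:\Gamma\to\Gamma'$ be a homotopy equivalence of finite connected graphs, and let $\tilde h$ be a lift to the universal covers. There is an integer $C\ge0$ such that, for every geodesic segment or line $\gamma$, the path $\tilde h(\gamma)$ stays within distance $C$ of the geodesic with the same endpoints.
\end{lem}

In particular, for each $\Phi\in\Aut(\FN)$ there is $C$ such that $\Phi(y)$ is within distance $C$ of $[\Phi(x),\Phi(z)]$ whenever $x,y,z$ are vertices of $T$ with $y\in[x,z]$.

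\subsection{Stable laminations}

By \cite{BH}, an iwip $\theta$ is represented by a \emph{train track map} $f:\Gamma\to\Gamma$. Here $\Gamma$ is a finite graph with a marking $\pi_1\Gamma\cong\FN$, the map $f$ sends vertices to vertices, and $f^n(e)$ is a reduced edge path for every oriented edge $e$ and every $n\ge0$. The \emph{stable lamination} $\Lambda_\theta$ is the set of lines in $\tilde\Gamma$ each of whose finite subpaths projects to a subpath of some $f^n(e)$. Its elements are called \emph{leaves}. A line is determined by its two ends in $\partial\FN$, so leaves can also be regarded as lines in $T$. The set $\Lambda_\theta$ is $\FN$-invariant and closed in the space of unoriented lines.

\begin{prop}[{\cite[Section~1 and Theorem~2.14]{BFH}}]\label{prop:lam}
Let $\theta$ be an iwip. Then $\Lambda_\theta$ does not depend on the choice of $f$, and the following hold.
\begin{enumerate}
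\item Every path $f^n(e)$ lifts to a segment of a leaf.
\item $\Lambda_\theta$ has no nonempty proper closed $\FN$-invariant subset.
\item The stabilizer of $\Lambda_\theta$ in $\Out(\FN)$ contains $\theta$ and is virtually cyclic.
\end{enumerate}
\end{prop}

\subsection{Stallings graphs}

Let $A\le\FN$ be nontrivial and finitely generated. The union $T_A\subseteq T$ of the axes of its nontrivial elements is the smallest $A$-invariant subtree. The quotient $A\backslash T_A$ is the \emph{Stallings graph} of $A$, see \cite{St}. It is a finite graph with fundamental group $A$ and with no vertex of valence one. Its number of edges is the \emph{volume} $\vol(A)$, which depends only on the conjugacy class of $A$. The graph, with its edges oriented and labelled by $X$, determines that class. So \emph{only finitely many conjugacy classes have volume below a given bound.}

For $\Phi\in\Aut(\FN)$ put $\Lip(\Phi)=\max_{b\in X}|\Phi(b)|$. As $[x,y]$ runs over the edges of $T_A$, the segments $[\Phi(x),\Phi(y)]$ form a $\Phi(A)$-invariant subtree. This subtree contains $T_{\Phi(A)}$, and counting orbits of edges gives
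\begin{equation}\label{eq:lip}
\vol(\Phi(A))\le\Lip(\Phi)\vol(A).
\end{equation}

\section{Stretching of cyclic words}\label{sec:words}

\begin{conv}\label{conv}
In this section and the next, $\phi_1,\dots,\phi_k\in\Out(\FN)$ are hyperbolic iwips, $k\ge2$, and no two of them generate a virtually cyclic group. We put $S=\{\phi_1^{\pm1},\dots,\phi_k^{\pm1}\}$. These $2k$ elements are distinct.
\end{conv}

Our aim in this section is the following version of the ``3 out of 4'' property.

\begin{prop}\label{prop:words}
For every $K\ge1$ there is an integer $p\ge1$ such that, for each $w\ne1$ in $\FN$, at most one $\theta\in S$ satisfies $\|\theta^p(w)\|\le K\|w\|$.
\end{prop}

For $\theta\in S$, call a reduced word a \emph{$\theta$-word} if it has length at most one or labels a segment of a leaf of $\Lambda_\theta$ in $T$. Subwords of $\theta$-words are $\theta$-words.

\begin{lem}\label{lem:overlap}
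There is $L\ge1$ such that, for $\sigma,\tau\in S$ with $\tau\ne\sigma^{\pm1}$, every $\sigma$-word that is also a $\tau$-word has length at most $L$.
\end{lem}

\begin{proof}
Otherwise, for some such pair, leaves of $\Lambda_\sigma$ and $\Lambda_\tau$ share arbitrarily long segments. After translation we may take these segments to be centered at the vertex $1$. As $T$ is locally finite, a subsequence converges to a line, which is a leaf of both laminations. By Proposition~\ref{prop:lam}(2) we get $\Lambda_\sigma=\Lambda_\tau$. Then $\langle\sigma,\tau\rangle$ is virtually cyclic by Proposition~\ref{prop:lam}(3), contrary to Convention~\ref{conv}.
\end{proof}

\begin{lem}\label{lem:cut}
There is $D\ge1$ such that, for all $\theta\in S$, $n\ge0$ and $u\ne1$, the cyclic word $\theta^n(u)$ can be cut into at most $D\|u\|$ pieces, each of which is a $\theta$-word.
\end{lem}

\begin{proof}
As $S$ is finite, we may fix $\theta$. Let $f:\Gamma\to\Gamma$ be a train track map for $\theta$. Let $h:\Gamma\to R$ be a homotopy equivalence that respects the markings and sends vertices to the vertex. Let $C$ be the constant of Lemma~\ref{lem:bcc} for its equivariant lift $\tilde h$.

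A path $f^n(e)$ lifts to a segment $[x,y]$ of a leaf. The vertices $\tilde h(x)$ and $\tilde h(y)$ lie within distance $C$ of the corresponding leaf in $T$. So $[\tilde h(x),\tilde h(y)]$ consists of a possibly empty segment of that leaf and at most $2C$ other edges. Thus $h(f^n(e))$ represents a product of at most $2C+1$ $\theta$-words.

Represent the elements of $X$ by based loops in $\Gamma$, with at most $B$ edges each. Then the conjugacy class of $u$ is represented by a loop with at most $B\|u\|$ edges. Applying $h\circ f^n$, we represent $\theta^n(u)$ by a product of at most $B(2C+1)\|u\|$ $\theta$-words. Write this product on a circle and cancel adjacent inverse letters for as long as possible. The factors are reduced, so each of them loses letters only at its ends. What remains of each factor is therefore a $\theta$-word.
\end{proof}

\begin{lem}\label{lem:flare}
For every $Q\ge1$ there is an integer $q\ge1$ such that
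\[
Q\|w\|\le\max\{\|\theta^n(w)\|,\|\theta^{-n}(w)\|\}
\]
for all $\theta\in S$, $w\in\FN$ and $n\in\{q,2q\}$.
\end{lem}

\begin{proof}
Take $\Theta,t,\lambda$ as in \eqref{eq:hyp}, let $w\ne1$, and put $a_j=|\Theta^{jt}(w)|$. Then $\lambda a_j\le\max\{a_{j-1},a_{j+1}\}$ for all $j\in\mathbb Z$. If $a_1\ge\lambda a_0$, induction gives $a_{j+1}\ge\lambda a_j$ for all $j\ge0$. Otherwise $a_{-1}\ge\lambda a_0$, and the same happens in the negative direction. Hence
\[
\lambda^j|w|\le\max\{|\Theta^{jt}(w)|,|\Theta^{-jt}(w)|\}\qquad(j\ge0).
\]
Since $\|w\|=\lim_{r\to\infty}|w^r|/r$, this also holds for cyclic lengths. Now let $q$ be a large common multiple of the integers $t$ belonging to the elements of $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Apply Lemma~\ref{lem:flare} with $Q=3DLK$, and put $p=2q$. Suppose that the conclusion fails for some $w\ne1$. As $S=S^{-1}$, there are distinct $\sigma,\tau\in S$ with
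\[
\|\sigma^{-2q}(w)\|\le K\|w\|\qquad\text{and}\qquad\|\tau^{-2q}(w)\|\le K\|w\|.
\]
Since $Q>K$, Lemma~\ref{lem:flare} excludes $\tau=\sigma^{-1}$. The same lemma, applied to $u=\sigma^{-q}(w)$, gives
\[
Q\|u\|\le\max\{\|w\|,\|\sigma^{-2q}(w)\|\}\le K\|w\|.
\]
By Lemma~\ref{lem:cut}, the cyclic word $w=\sigma^q(u)$ can be divided into $\sigma$-words by at most $D\|u\|\le\|w\|/(3L)$ cuts. Likewise, it can be divided into $\tau$-words by at most $\|w\|/(3L)$ cuts. Make both sets of cuts. This leaves at most $2\|w\|/(3L)$ pieces, each of length at most $L$ by Lemma~\ref{lem:overlap}. Hence $\|w\|\le\frac23\|w\|$, a contradiction.
\end{proof}

\section{Stretching of Stallings graphs}\label{sec:volume}

We now carry the ``3 out of 4'' property over from words to subgroups.

\begin{prop}\label{prop:volume}
There is $M\ge1$ such that, for each $A\in\cA$, all but at most one of the elements $\theta\in S$ satisfy
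\[
\vol(\theta^nA)>\vol(A)\qquad\text{for every }n\ge M.
\]
\end{prop}

The next lemma provides the link. Note that $w_A$ does not depend on $\alpha$, and that $c(\alpha)$ does not depend on $A$. The element $w_A$ need not belong to $A$.

\begin{lem}\label{lem:arc}
One can assign a constant $c(\alpha)$ to each $\alpha\in\Out(\FN)$, and an element $w_A\in\FN$ to each nontrivial subgroup $A\le\FN$ of rank at most $N$, so that for all $\alpha$ and $A$,
\[
\|w_A\|\ge\frac{\vol(A)}{3N}\qquad\text{and}\qquad\vol(\alpha A)\ge\|\alpha(w_A)\|-c(\alpha).
\]
\end{lem}

\begin{proof}
If $A$ has rank $r\ge2$, cut its Stallings graph at the vertices of valence at least three. By an Euler characteristic count, this gives at most $3r-3$ arcs. If $r=1$, the graph is a circle, and we cut it at one vertex to get one arc. Lift a longest arc to a segment $I=[x,y]$ of $T_A$. Its label $u=x^{-1}y$ has length at least $\vol(A)/(3N)$. Choose $b\in X^{\pm1}$ that is inverse to neither the first nor the last letter of $u$, and put $w_A=ub$. Then $\|w_A\|=|u|+1$, which gives the first inequality.

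The interior vertices of $I$ have valence two in $T_A$. So removing the interior of $I$ from $T_A$ leaves two subtrees, $T_x\ni x$ and $T_y\ni y$. For $a\in A\setminus\{1\}$, the segment $aI$ is a different lift of the same arc. It misses the interior of $I$, and therefore lies in $T_x$ or in $T_y$.

Fix a representative $\Phi$ of $\alpha$, with bounded cancellation constant $C$. Let $J$ be the set of edges of $[\Phi(x),\Phi(y)]$ other than the first $C$ and the last $C$. We claim:
\begin{itemize}
\item[($*$)] \emph{Every edge $e\in J$ separates $\Phi(z)$ from $\Phi(z')$, for all vertices $z\in T_x$ and $z'\in T_y$.}
\end{itemize}
Indeed, $y\in[x,z']$, so $[\Phi(x),\Phi(z')]$ passes within distance $C$ of $\Phi(y)$. To get there it must cross $e$. Thus $\Phi(z')$ is on the same side of $e$ as $\Phi(y)$. Symmetrically, $\Phi(z)$ is on the same side as $\Phi(x)$. This proves ($*$), which has two consequences.

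First, \emph{every $e\in J$ lies in $T_{\Phi(A)}$.} The axis of some $a\in A$ contains an edge of $I$, and hence all of $I$. After possibly inverting $a$, we have $a^{-n}x\in T_x$ and $a^ny\in T_y$ for all $n\ge0$. By ($*$), the edge $e$ separates $\Phi(a)^{-n}\Phi(x)$ from $\Phi(a)^n\Phi(y)$. These two sequences converge to the two ends of the axis of $\Phi(a)$, so $e$ lies on that axis.

Second, \emph{distinct edges of $J$ lie in distinct $\Phi(A)$-orbits.} For $a\in A\setminus\{1\}$, the vertices $ax$ and $ay$ are both in $T_x$ or both in $T_y$. By ($*$), the segment $[\Phi(ax),\Phi(ay)]$ contains no edge of $J$. But it contains every edge of $\Phi(a)J$, so $J\cap\Phi(a)J=\emptyset$.

It follows that
\[
\vol(\alpha A)\ge\#J\ge|\Phi(u)|-2C\ge\|\alpha(w_A)\|-\Lip(\Phi)-2C,
\]
and we take $c(\alpha)=\Lip(\Phi)+2C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Let $p$ be given by Proposition~\ref{prop:words} for $K=9N$, and put $V=\max_{\theta\in S}c(\theta^p)$.

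Suppose first that $\vol(A)\ge V$. Say that $\theta$ \emph{doubles} $A$ if $\vol(\theta^pA)\ge2\vol(A)$. By Lemma~\ref{lem:arc} and Proposition~\ref{prop:words}, all but at most one $\theta\in S$ satisfy
\[
\vol(\theta^pA)\ge9N\|w_A\|-V\ge3\vol(A)-V\ge2\vol(A),
\]
and so double $A$. If $\theta$ doubles $A$, then $\theta^pA$ again has volume at least $V$, and it is not doubled by $\theta^{-1}$. It is therefore doubled by $\theta$. By induction, $\vol(\theta^{jp}A)\ge2^j\vol(A)$ for all $j\ge0$.

By \eqref{eq:lip} there is an integer $E$ such that each $\theta^{-r}$, with $\theta\in S$ and $0\le r<p$, multiplies volumes by at most $E$. Let $n\ge pE$, and write $n=jp+r$ with $0\le r<p$, so that $j\ge E$. If $\theta$ doubles $A$, then
\[
\vol(\theta^nA)\ge E^{-1}\vol(\theta^{jp}A)\ge E^{-1}2^j\vol(A)>\vol(A).
\]
So any $M\ge pE$ works for all $A$ of volume at least $V$.

There remain finitely many $A\in\cA$ with $\vol(A)<V$. For each of these and each $\theta\in S$, the classes $\theta^nA$ are pairwise distinct, because $\theta$ is a hyperbolic iwip. Hence $\vol(\theta^nA)\ge V>\vol(A)$ for all large $n$, and we enlarge $M$ accordingly.
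\end{proof}

\section{High powers generate a free group of hyperbolic iwips}\label{sec:main}

Theorem~\ref{thm:A} is the case $k=2$ of the following statement.

\begin{thm}\label{thm:main}
Let $N\ge3$ and $k\ge2$. Let $\phi_1,\dots,\phi_k\in\Out(\FN)$ be hyperbolic iwips, no two of which generate a virtually cyclic group. Then there is $M\ge1$ such that, for all $n_1,\dots,n_k\ge M$, the elements $\phi_1^{n_1},\dots,\phi_k^{n_k}$ freely generate a group whose nontrivial elements are all hyperbolic iwips.
\end{thm}

\begin{proof}
Take $M$ from Proposition~\ref{prop:volume}. Let $W$ be a nonempty reduced word in the letters $\phi_1^{\pm n_1},\dots,\phi_k^{\pm n_k}$. It suffices to show that $W$ has no periodic point in $\cA$, for then $W$ represents a hyperbolic iwip, and in particular not the identity.

Suppose that it has one. Replacing $W$ by a conjugate of a power, we may assume that $W=s_r\cdots s_1$ is cyclically reduced and fixes some $A_0\in\cA$. Put $A_i=s_i\cdots s_1A_0$. Since $A_r=A_0$, we may read indices modulo $r$. Choose $i$ with $\vol(A_i)$ maximal. We have
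\[
s_{i+1}A_i=A_{i+1}\qquad\text{and}\qquad s_i^{-1}A_i=A_{i-1},
\]
so neither $s_{i+1}$ nor $s_i^{-1}$ increases the volume of $A_i$. These two letters are different, because $W$ is cyclically reduced. They are thus powers of two distinct elements of $S$, with exponents at least $M$. This contradicts Proposition~\ref{prop:volume}.
\end{proof}

\begin{cor}\label{cor:sgp}
If $G\le\Out(\FN)$ contains a hyperbolic iwip $\phi$ and is not virtually cyclic, then $G$ has a free subgroup of rank two whose nontrivial elements are hyperbolic iwips.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:lam}(3), the $G$-orbit of $\Lambda_\phi$ is infinite. Choose $g\in G$ with $g\Lambda_\phi\notin\{\Lambda_\phi,\Lambda_{\phi^{-1}}\}$. The hyperbolic iwip $\psi=g\phi g^{-1}$ has stable lamination $g\Lambda_\phi$. Passing to a positive power does not change the stable lamination, so $\phi$ and $\psi$ have no common nontrivial power. Hence $\langle\phi,\psi\rangle$ is not virtually cyclic, and Theorem~\ref{thm:main} applies.
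\end{proof}

\end{document}
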